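\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\W}{\mathcal W}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Partition regularity and the two-sided columns property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rado's theorem determines which finite systems of linear equations are partition regular. For infinite systems his criterion, the columns property, is neither sufficient nor necessary.

We prove a Rado-type theorem for the class of infinite systems to which the Finite Sums and Milliken--Taylor systems belong: all systems formed by applying finitely many linear forms to the finite sums of a sequence of vectors. Such a system is partition regular if and only if it has what we call the \emph{two-sided columns property}. This involves two independent orderings of the kind used by Rado, linked by cancellation in a free group. It can be checked by an algorithm when the system has a finite description.

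Within this class, partition regularity over $\N$ and over $\Q$ coincide, and they imply the columns property. We also determine which systems are consistent with one another, and find a partition regular system that is consistent with no Milliken--Taylor system.
\end{abstract}

\maketitle

\section{Introduction}

Consider a finite or countable system of homogeneous linear equations with rational coefficients, each equation having finitely many terms. The system, or its matrix, is \emph{partition regular over $\N$} if every finite colouring of $\N=\{1,2,\ldots\}$ admits a solution in which all the variables have the same colour. It is \emph{partition regular over $\Q$} if the same holds for colourings of $\Q\setminus\{0\}$. Schur's equation $x+y=z$ is the basic example. For finite systems the matter was settled by Rado. We state his condition in the form used in \cite{BHLS}, which also covers infinite systems.

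\begin{definition}\label{cp}
A matrix has the \emph{columns property} if its columns can be partitioned into a finite or infinite sequence of non-empty classes $I_0,I_1,\ldots$ so that the columns in $I_0$ sum to zero, and the sum of the columns in each later class is a rational linear combination of the columns in earlier classes. The sums and combinations may be infinite.
\end{definition}

Equivalently, for each $t$ there is a rational solution that equals $1$ on $I_t$ and $0$ on every later class.

\begin{theorem}[Rado \cite{R}]\label{rado}
For a finite system, partition regularity over $\N$, partition regularity over $\Q$ and the columns property are equivalent.
\end{theorem}

The classical infinite examples are built from finite sums. Given a sequence $\langle v_n\rangle_{n=1}^\infty$ and a finite non-empty set $F\subseteq\N$, write $v_F=\sum_{n\in F}v_n$. Write $F<F'$ if $\max F<\min F'$. Hindman \cite{H} proved that every finite colouring of $\N$ admits a sequence with all $x_F$ of one colour. Milliken \cite{M} and Taylor \cite{T} obtained the same for the sums
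\[
c_1x_{F_1}+\cdots+c_kx_{F_k}\qquad(F_1<\cdots<F_k)
\]
with given positive integers $c_i$. Deuber and Hindman \cite{DH} combined finite sums with Rado's systems. Deuber, Hindman, Leader and Lefmann \cite{DHLL} then discovered that essentially different Milliken--Taylor systems need not occur in the same colour class. In particular, they cannot be merged into one partition regular system.

Neither equivalence in Theorem \ref{rado} survives in general. Barber, Hindman and Leader \cite{BHL} found a system that is partition regular over $\Q$ but not over $\N$. Barber, Hindman, Leader and Strauss \cite{BHLS} found one that is partition regular over $\N$ although no non-empty set of its columns sums to zero. As is stressed in \cite{BHLS2}, the underlying difficulty is the lack of any characterisation of the infinite partition regular systems. Our aim is to give one for the following class.

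\begin{definition}\label{ip}
Fix $d\in\N$. A \emph{form} is a linear map $\Q^d\to\Q$, and a \emph{word} is a finite non-empty sequence of forms. An \emph{IP-system} is a non-empty set $\W$ of words, possibly infinite, in which only finitely many different forms occur. These forms are its \emph{letters}. The \emph{values} of a word $(a_1,\ldots,a_k)$ at a sequence $\langle v_n\rangle$ in $\Q^d$ are the numbers
\[
a_1(v_{F_1})+\cdots+a_k(v_{F_k})\qquad(F_1<\cdots<F_k).
\]
We call $\W$ partition regular over $\N$ if every finite colouring of $\N$ admits a sequence at which all values of all words of $\W$ lie in one colour class. Partition regularity over $\Q$ is defined likewise.
\end{definition}

This is a special case of the earlier notion. A word and sets $F_1<\cdots<F_k$ determine a \emph{row} $r=(r_1,r_2,\ldots)$, where $r_n=a_i$ for $n\in F_i$ and $r_n=0$ otherwise. The corresponding value is $\sum_nr_n(v_n)$. Take one variable for each row, and take as equations the linear relations among the rows. Since linear functionals extend from subspaces, the rational solutions are exactly the families of values.

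When $d=1$, IP-systems are unions of Milliken--Taylor systems. When every word has one letter, they are the finite-sums versions of finite systems of equations. The set of all words in the forms defining an $(m,p,c)$-set gives the Deuber--Hindman system for those parameters.

\begin{definition}\label{tscp}
Let $f=(f_1,\ldots,f_m)$ be an ordered basis of a subspace $U$ of $\Q^d$. For a form $a$, let $f(a)$ be the first non-zero term of $a(f_1),\ldots,a(f_m)$, with $f(a)=0$ if $a$ vanishes on $U$. A \emph{double flag} is a pair $(f,g)$ of ordered bases of the same subspace $U$.

Given a double flag and a word, delete the letters that vanish on $U$, leaving $a_1,\ldots,a_j$, and write down the sequence
\[
f(a_1),\ g(a_1),\ f(a_2),\ g(a_2),\ \ldots,\ f(a_j),\ g(a_j).
\]
As long as it is possible, replace three consecutive terms $z,z',z$ by the single term $z$. The result is the \emph{reduced form} of the word. An IP-system has the \emph{two-sided columns property} if some double flag gives all its words the same non-empty reduced form.
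\end{definition}

The sequence should be viewed as a walk in a complete bipartite graph, with the odd-numbered terms on one side and the even-numbered terms on the other. Each move removes a step that is immediately retraced. So the reduced form does not depend on the order of the moves, and the first and last terms never change.

\begin{theorem}\label{main}
For an IP-system $\W$ the following are equivalent.
\begin{itemize}
\item[(a)] $\W$ is partition regular over $\N$.
\item[(b)] $\W$ is partition regular over $\Q$.
\item[(c)] $\W$ has the two-sided columns property.
\end{itemize}
\end{theorem}

For one-letter words, (c) is Rado's condition, in the `first entries' form used for image partition regularity \cite{HL}. For $d=1$ it is the condition of \cite{DHLL}, which was extended to negative coefficients in \cite{HLS} and to $\Q$ in \cite{HSQ}. These are the closest earlier results that we know, and in all of them one ordered basis is enough.

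In general two are needed. Let $x,y$ be the coordinate forms on $\Q^2$, and let $\W$ consist of $(x)$ and $(x,2x,y)$. With $f=(e_1,2e_2)$ and $g=(e_1,e_2)$, the first word gives $(1,1)$ and the second gives
\[
(1,1,2,2,2,1)\ \longrightarrow\ (1,1,2,1)\ \longrightarrow\ (1,1).
\]
Hence every finite colouring of $\N$ admits sequences for which all the numbers
\[
x_F\quad\text{and}\quad x_{F_1}+2x_{F_2}+y_{F_3}\qquad(F_1<F_2<F_3)
\]
have the same colour. No double flag with $f=g$ works here, and the conclusion becomes false if the $y_F$ must have that colour too. Indeed, in either case the second word would give a sequence $(s,t,2s,2t,s,t)$, which is already reduced.

Theorem \ref{main} rests on two lemmas. The first provides the test colourings.

\begin{lemma}\label{colour}
Let $G$ be either $\Z$ with the $3$-adic topology or $\Q$ with the usual topology. Let $\A$ be a finite set of forms with integer coefficients. There exist finite colourings $\lambda,\rho$ of $G\setminus\{0\}$, a neighbourhood $O$ of $0$ in $G$, and a map $\gamma$ from $G\setminus\{0\}$ to the free group on the symbols $[i,j]$, where $i$ is a colour of $\rho$ and $j$ is a colour of $\lambda$, with the following properties.
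\begin{itemize}
\item[(1)] For each $x\neq0$, all $y\neq0$ sufficiently close to $0$ satisfy $x+y\ne0$ and
\[
\lambda(x+y)=\lambda(x),\quad \rho(x+y)=\rho(y),\quad
\gamma(x+y)=\gamma(x)\,[\rho(x),\lambda(y)]\,\gamma(y).
\]
\item[(2)] If $v\in G^d$ and $a(v)\in O$ for all $a\in\A$, then there is a double flag $(f,g)$ whose subspace is annihilated by exactly those $a\in\A$ with $a(v)=0$, and such that for the other $a\in\A$ the number $f(a)$ depends only on $\lambda(a(v))$ and $g(a)$ depends only on $\rho(a(v))$.
\end{itemize}
\end{lemma}

The second is a Ramsey theorem.

\begin{lemma}\label{ramsey}
Fix a finite set $\A$ of forms, a double flag and a non-empty reduced form $\tau$. Every finite colouring of $\N$ admits a sequence in $\Z^d$ at which all values of all words over $\A$ with reduced form $\tau$ lie in one colour class.
\end{lemma}

In Section \ref{sec:main} we deduce Theorem \ref{main} and give its applications. The lemmas are proved in Sections \ref{sec:colour} and \ref{sec:ramsey}. Colouring an integer by the gaps in its digit expansion is an idea from \cite{DHLL}, and is related to the free groups found in $\beta\N$ by Hindman and Pym \cite{HP}. Expansions of factorial type were used to colour $\Q$ in \cite{HSQ} and \cite{BHLS}. The proof of Lemma \ref{ramsey} uses Furstenberg's central sets \cite{Fu} and extends the standard ultrafilter proof of the Milliken--Taylor Theorem (see \cite{HS}).

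\section{The two-sided columns property characterises partition regularity}\label{sec:main}

A \emph{sum subsystem} of $\langle v_n\rangle$ is a sequence $\langle v_{B_n}\rangle$ with $B_1<B_2<\cdots$. Passing to a sum subsystem introduces no new values of any word. We use two facts.
\begin{itemize}
\item If the finite non-empty subsets of $\N$ are finitely coloured, there are $B_1<B_2<\cdots$ all of whose finite non-empty unions have the same colour. This is the Finite Unions Theorem \cite{H}; see \cite[Corollary 5.17]{HS}.
\item Every sequence in a compact metrisable abelian group has a sum subsystem tending to $0$ as fast as we please. To see this, take differences along a rapidly convergent subsequence of its partial sums.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{ramsey} shows that (c) implies (a), and (a) trivially implies (b). Assume (b), and let $\A$ be the set of letters of $\W$.

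We may suppose that $\W$ is finite. Indeed, whether two words have the same non-empty reduced form depends only on which letters vanish on $U$ and which of the equalities $f(a)=f(b)$ and $g(a)=g(b)$ hold among the letters. There are finitely many possibilities for these data. So if (c) fails for $\W$, it fails for a finite subset of $\W$. Multiplying all letters by one positive integer affects neither (b) nor (c), so we may also suppose that they have integer coefficients. Let $k$ be the greatest length of a word of $\W$.

For each of $G=\Z$ and $G=\Q$, take $\lambda,\rho,\gamma,O$ from Lemma \ref{colour}. Since free groups are residually finite, there is a homomorphism $\pi$ from the free group to a finite group that is injective on the elements of length at most $2k$. Put
\[
c_G(x)=\big(\lambda(x),\rho(x),\pi(\gamma(x))\big).
\]
Colour $x\in\Q\setminus\{0\}$ by $c_\Z(\lfloor x+\frac12\rfloor)$ if $\lfloor x+\frac12\rfloor\ne0$, and by $c_\Q(x)$ otherwise, using disjoint sets of colours in the two cases. By (b), there is a sequence $\langle v_n\rangle$ at which all values are non-zero and have the same colour.

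Pass to a sum subsystem tending rapidly to $0$ in $(\R/\Z)^d$. Then $v_n=z_n+w_n$, where $z_n\in\Z^d$ and $\sum_n\|w_n\|$ is so small that every value at $\langle w_n\rangle$ has modulus less than $\frac12$. The nearest integer to a value at $\langle v_n\rangle$ is the corresponding value at $\langle z_n\rangle$. So either the values at $\langle z_n\rangle$ are non-zero and monochromatic for $c_\Z$, or the values at $\langle w_n\rangle$ are non-zero and monochromatic for $c_\Q$. In the first case, pass to a sum subsystem of $\langle z_n\rangle$ tending to $0$ $3$-adically.

In either case we obtain $G$ and a sequence in $G^d$, which we again call $\langle v_n\rangle$, such that all values are non-zero and monochromatic for $c_G$, and $v_F\to0$ as $\min F\to\infty$. By the Finite Unions Theorem we may also suppose that, for each $a\in\A$, either $a(v_F)=0$ for all $F$, or $a(v_F)$ is non-zero with a colour $(\lambda_a,\rho_a,h_a)$ that does not depend on $F$. Call $a$ \emph{active} in the second case.

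Let $a$ be active. Applying Lemma \ref{colour}(1) to $a(v_1)+a(v_n)$ with $n$ large gives $h_a=h_a\,\pi([\rho_a,\lambda_a])\,h_a$. Hence
\[
h_a=\pi([\rho_a,\lambda_a])^{-1}.
\]
Now take a word of $\W$ and let $a_1,\ldots,a_j$ be its active letters, in order. Its values are non-zero, so $j\ge1$. Write $\lambda_i,\rho_i$ for $\lambda_{a_i},\rho_{a_i}$. Evaluate the word at singletons chosen successively far enough apart. By Lemma \ref{colour}(1), the third coordinate of the colour of this value is the image under $\pi$ of
\begin{equation}\label{product}
[\rho_1,\lambda_1]^{-1}[\rho_1,\lambda_2][\rho_2,\lambda_2]^{-1}\cdots
[\rho_{j-1},\lambda_j][\rho_j,\lambda_j]^{-1}.
\end{equation}
By the choice of $\pi$, the element \eqref{product} of the free group is the same for all words of $\W$.

Regard each generator $[i,i']$ as an edge directed from $i$ to $i'$ in the complete bipartite graph between the colours of $\rho$ and those of $\lambda$. Then \eqref{product} lists the edges of the walk
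\begin{equation}\label{walk}
\lambda_1,\rho_1,\lambda_2,\rho_2,\ldots,\lambda_j,\rho_j,
\end{equation}
and free cancellation is precisely the removal of retraced steps. The reduced product has odd length, so it is non-empty and determines the reduced walk. Thus the walks \eqref{walk} for the words of $\W$ all have the same reduction.

Finally, apply Lemma \ref{colour}(2) to $v_n$ for some large $n$. In the resulting double flag, the letters that do not vanish on $U$ are exactly the active ones. Moreover $f(a)$ is a function of $\lambda_a$ and $g(a)$ is a function of $\rho_a$. Applying these functions to the terms of a walk takes each reduction move to a reduction move. So all words of $\W$ have the same non-empty reduced form.
\end{proof}

The theorem shows that the phenomenon of \cite{BHL} cannot occur for IP-systems. Neither can that of \cite{BHLS}, and here no bound on row sums is needed.

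\begin{corollary}
If an IP-system is partition regular, then the associated system of equations has the columns property.
\end{corollary}

\begin{proof}
Take a double flag $(f,g)$ as in Theorem \ref{main}(c), with $f=(f_1,\ldots,f_m)$, and let $s$ be the first term of the common reduced form. The variables of the system are indexed by the rows. Put a row $r$ in the class $I_{n,l}$ if $(n,l)$ is the lexicographically first pair with $r_n(f_l)\neq0$. Then $r_n$ is the first letter of the underlying word that does not vanish on $U$, so $r_n(f_l)=f(r_n)=s$.

The sequence with $v_n=f_l/s$ and all other terms zero therefore gives a solution equal to $1$ on $I_{n,l}$ and $0$ on all later classes. Discarding the empty classes leaves a partition as in Definition \ref{cp}.
\end{proof}

\begin{corollary}
There is an algorithm that decides whether a given finite set of words is partition regular.
\end{corollary}

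\begin{proof}
There are finitely many ways to prescribe which letters vanish on $U$, the positions in $f$ and in $g$ at which each other letter is first non-zero, and which equalities $f(a)=f(b)$ and $g(a)=g(b)$ are required. For each prescription, check whether the required equalities make all the reduced forms equal and non-empty. Further equalities can do no harm.

It remains to decide whether there are two lists of vectors, in the common kernel $U$ of the vanishing letters, that realise the prescription. This is a finite system of linear equations and non-equations over $\Q$. Such lists can be made into ordered bases of $U$ by deleting each vector in the span of its predecessors and then appending further vectors. Neither operation changes the first non-zero value of a letter.
\end{proof}

Finitely many IP-systems are \emph{consistent} if every finite colouring of $\N$ has a single colour class containing all the values of each of them, each system being evaluated at a sequence of its own. Call a non-empty sequence $\tau$ a \emph{type} of $\W$ if some double flag gives all words of $\W$ the reduced form $\tau$.

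\begin{corollary}\label{consistent}
Finitely many IP-systems are consistent if and only if they have a common type.
\end{corollary}

\begin{proof}
Consistency is partition regularity of the union of the systems, regarded as a system on the direct sum of their spaces. Double flags for the summands can be concatenated to give one for the direct sum. Conversely, a double flag for the direct sum can be projected to each summand, after which we delete the vectors in the span of their predecessors. Neither construction changes $f(a)$ or $g(a)$ for any letter $a$. Now apply Theorem \ref{main}.
\end{proof}

Consider the Milliken--Taylor system with non-zero coefficients $c_1,\ldots,c_k$. Merging equal adjacent coefficients does not affect its types, so suppose that $c_i\neq c_{i+1}$. Its types are then the sequences
\begin{equation}\label{mt}
(sc_1,tc_1,\ldots,sc_k,tc_k)\qquad(s,t\in\Q\setminus\{0\}).
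\end{equation}
So two such systems are consistent exactly when their coefficient sequences are proportional, which is the separation theorem of \cite{DHLL,HLS}. Other types also occur.

\begin{corollary}
The IP-system with words
\[
(x,y),\qquad(x,2x,y),\qquad(x,y,3x),\qquad(x,y,3x+2y)
\]
is partition regular, but is not consistent with any Milliken--Taylor system.
\end{corollary}

\begin{proof}
With $f=(e_1,2e_2)$ and $g=(e_1,3e_2)$, all four words reduce to $(1,1,2,3)$.

Conversely, take any double flag giving the words a common non-empty reduced form. The first word shows that $x$ and $y$ do not both vanish on $U$. Comparing it with the fourth shows that $x$ does not vanish, and comparing it with the second shows that $y$ does not. Put $s=f(x)$ and $t=g(x)$. The last terms for the first and third words give $g(y)=3t$. The second word gives $(s,t,2s,2t,f(y),3t)$, which must be reducible, so $f(y)=2s$. Thus every type has the form $(s,t,2s,3t)$. No such sequence appears in \eqref{mt}, so Corollary \ref{consistent} applies.
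\end{proof}

Theorem \ref{main} does not characterise all infinite partition regular systems: the examples of \cite{BHL,BHLS} lie outside its scope. We also leave open two natural extensions. The first is suggested by the fact that Rado's theorem holds over $\R$.

\begin{question}
If an IP-system is partition regular over $\R$, must it have the two-sided columns property?
\end{question}

\begin{question}
Is there a decidable criterion for partition regularity of a finite set of words when the sets $F_i$ in Definition \ref{ip} are required to be singletons?
\end{question}

\section{Proof of Lemma \ref{colour}}\label{sec:colour}

We need two lemmas for extracting ordered bases from limits. All linear maps in this section are linear over $\Q$. Given a list $\Phi_1,\ldots,\Phi_h$ of linear maps on the space of forms, the \emph{leading value} of a form $a$ is the first non-zero term of $\Phi_1(a),\ldots,\Phi_h(a)$, if there is one.

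\begin{lemma}\label{rational}
Let $\A_0\subseteq\A$, and let $U$ be the common kernel of the forms in $\A_0$. Let $\Phi_1,\ldots,\Phi_h$ be linear maps from the space of forms to a rational vector space. Suppose that they all vanish on $\A_0$, and that each $a\in\A\setminus\A_0$ has a leading value. Then $U$ has an ordered basis $f$ such that, for $a\in\A\setminus\A_0$, the number $f(a)$ is non-zero and depends only on the leading value of $a$.
\end{lemma}

\begin{proof}
Let $u_1,\ldots,u_n$ be a basis of the sum of the images of the $\Phi_i$. There are vectors $f_{i,j}\in\Q^d$ with $\Phi_i(a)=\sum_ja(f_{i,j})u_j$ for every form $a$. They lie in $U$, since the $\Phi_i$ vanish on $\A_0$. List them lexicographically. The first non-zero value of $a$ on this list is the first non-zero coordinate of its leading value. Delete each vector in the span of its predecessors, and extend what remains to a basis of $U$.
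\end{proof}

Let $\F$ be $\R$ or the field $\Q_3$ of $3$-adic numbers. The group
\[
K=\prod_{N\geq1}\F^\times/3^{N\Z}
\]
is compact and metrisable, and the diagonal map $\chi:\F^\times\to K$ is a continuous injective homomorphism. By choosing representatives for the cosets of $\chi(\F^\times)$, fix a map $\theta:K\to\F^\times$ with
\[
\theta(\chi(t)\kappa)=t\,\theta(\kappa)\qquad(t\in\F^\times,\ \kappa\in K).
\]
We shall use the following observation, in which $M\to\infty$:
\begin{equation}\label{close}
\text{if }x_M/y_M\in u_M3^{M!\Z}\text{ and }u_M\to1\text{ in }\F,\text{ then }\chi(x_M)\chi(y_M)^{-1}\to1.
\end{equation}

\begin{lemma}\label{ratio}
Let $\B_0\subseteq\B$ be finite sets of forms. Let $\xi_M$ be a sequence of linear maps from the span of $\B$ to $\F$, each vanishing on $\B_0$ and at no other member of $\B$. After passing to a subsequence, the limit $\kappa(a)=\lim\chi(\xi_M(a))$ exists for each $a\in\B\setminus\B_0$. Moreover there is a list of linear maps from the space of forms to $\F$, all vanishing on $\B_0$, under which each such $a$ has leading value $\theta(\kappa(a))$.
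\end{lemma}

\begin{proof}
Pass to a subsequence on which the limits $\kappa(a)$ exist and all the ratios $\xi_M(a)/\xi_M(b)$, for $a,b\in\B\setminus\B_0$, converge in $\F\cup\{\infty\}$. Split $\B\setminus\B_0$ into classes $\B_1,\ldots,\B_h$ so that ratios within a class have finite non-zero limits, and the ratio of a member of a later class to a member of an earlier class tends to $0$. Pick $b_i\in\B_i$. On the span of $\B_0\cup\B_i\cup\cdots\cup\B_h$ define
\[
\Phi_i(a)=\theta(\kappa(b_i))\lim\frac{\xi_M(a)}{\xi_M(b_i)},
\]
and extend $\Phi_i$ linearly to all forms. It vanishes on $\B_0$ and on the later classes. If $a\in\B_i$ and the displayed limit is $t$, then $\kappa(a)=\chi(t)\kappa(b_i)$. Hence $\Phi_i(a)=\theta(\kappa(a))$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{colour}]
In each case we define $\lambda,\rho,\gamma,O$ in terms of a parameter $M\in\N$, check (1) for every $M$, and show that (2) holds for some $M$.

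The proof of (2) begins in the same way in both cases. Suppose that it fails for every $M$, and let $v_M$ be a vector for which it fails. Restrict $M$ to an infinite set on which $\A_0=\{a\in\A:a(v_M)=0\}$ is constant, as are the two equivalence relations
\[
\lambda(a(v_M))=\lambda(b(v_M))\qquad\text{and}\qquad\rho(a(v_M))=\rho(b(v_M))
\]
on $\A\setminus\A_0$. For each relation it is enough to find a list of linear maps, vanishing on $\A_0$, under which all the other letters have leading values and equivalent letters have the same leading value. Lemma \ref{rational} then gives a double flag that satisfies (2) for these $v_M$, a contradiction. We may pass to further subsequences freely.

\medskip
\noindent\emph{The case $G=\Z$.} Put $O=\Z$. Write $x\neq0$ in balanced ternary as $\sum_{i\ge0}\epsilon_i3^i$ with $\epsilon_i\in\{-1,0,1\}$, and put $\epsilon_i=0$ for $i<0$. Let $l$ and $h$ be the least and greatest positions of a non-zero digit, and define
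\begin{align*}
\lambda(x)&=(l\bmod M!,\ \epsilon_l,\ldots,\epsilon_{l+M-1}),\\
\rho(x)&=(h\bmod M!,\ \epsilon_h,\ldots,\epsilon_{h-M+1}).
\end{align*}
Cut the expansion at each maximal run of at least $M$ zeros lying between non-zero digits. This writes $x=x_1+\cdots+x_n$, with the pieces in increasing order of position. Note that $\lambda(x)=\lambda(x_1)$ and $\rho(x)=\rho(x_n)$. Put
\[
\gamma(x)=[\rho(x_1),\lambda(x_2)]\cdots[\rho(x_{n-1}),\lambda(x_n)].
\]
If $3^{h+M+1}$ divides $y$, the pieces of $x+y$ are those of $x$ followed by those of $y$. This proves (1).

If $\lambda(x)=\lambda(y)$, then $x/y\in3^{M!\Z}(1+3^M\Z_3)$. If $\rho(x)=\rho(y)$, then $x/y\in u3^{M!\Z}$ for a real number $u$ with $|u-1|\le2\cdot3^{1-M}$. Apply Lemma \ref{ratio} to $\xi_M(a)=a(v_M)$, with $\F=\Q_3$ for the first relation and $\F=\R$ for the second. By \eqref{close}, equivalent letters have the same $\kappa$, and hence the same leading value. This proves (2).

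\medskip
\noindent\emph{The case $G=\Q$.} Put $O=\Q\cap(-1/M,1/M)$. Fix a real number $\omega$ such that $M\log_3|x|+\omega$ is not an integer for any $M\in\N$ and $x\in\Q\setminus\{0\}$. Define
\[
\lambda(x)=\big(\operatorname{sign}x,\ \lfloor M\log_3|x|+\omega\rfloor\bmod(M\cdot M!)\big).
\]
This colouring is locally constant on $\Q\setminus\{0\}$. If $\lambda(x)=\lambda(y)$, then $x/y\in u3^{M!\Z}$ with $3^{-1/M}\le u\le3^{1/M}$.

Let $N_t=1!\,2!\cdots t!$, with $N_0=1$, and let $t(x)$ be the least $t\geq0$ for which $N_tx\in\Z$. Note that $t(y)\to\infty$ as $y\to0$ through non-zero rationals. Let $D=|\A|+1$. Under $\rho$, give all $x$ with $t(x)\leq D$ one special colour. For other $x$, and each residue $r$ modulo $D$, let $s_r(x)$ be the integer congruent to $r$ in $[t(x)-D,\,t(x)-1]$, and put
\[
\psi_r(x)=N_{s_r(x)}\,x\bmod1\ \in\R/\Z.
\]
The colour $\rho(x)$ records, for every $r$,
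\begin{itemize}
\item[(i)] which of $M$ equal half-open arcs contains $\psi_r(x)$, and
\item[(ii)] for each $1\le m\leq M$, whether $m\psi_r(x)=0$ and, if not, the $\lambda$-colour of its representative in $(-\frac12,\frac12]$.
\end{itemize}
From the definition,
\begin{equation}\label{stable}
\text{if }t(y)>t(x)+D,\text{ then }t(x+y)=t(y)\text{ and }\rho(x+y)=\rho(y).
\end{equation}

Fix an irrational $\delta\in(0,\frac12)$. Call a rational $z\notin\{0,x\}$ an \emph{approximant} of $x$ if $|x-z|<\delta/N_{t(z)}$. Distinct approximants have distinct values of $t(z)$, all less than $t(x)$. Put
\[
\gamma(x)=\prod_z[\rho(z),\lambda(x-z)],
\]
where the product is over the approximants of $x$ in increasing order of $t(z)$.

To prove (1), fix $x\ne0$ and let $y\neq0$ be small. The assertions about $\lambda$ and $\rho$ follow from local constancy and \eqref{stable}. Since $\delta$ is irrational, the approximants $z$ of $x+y$ with $t(z)<t(x)$ are exactly the approximants of $x$. For these, $\lambda(x+y-z)=\lambda(x-z)$. Also $x$ itself is an approximant of $x+y$.

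Any other approximant of $x+y$ has the form $z=x+z'$, with $t(z)\geq t(x)$ and $z'$ a non-zero multiple of $1/N_{t(z)}$. Then $|y|>(1-\delta)/N_{t(z)}$, so $t(z)>t(x)+D$ when $y$ is small enough. Hence $t(z')=t(z)$, and $z'$ is an approximant of $y$. Conversely, the same estimate shows that every approximant $z'$ of $y$ has $t(z')>t(x)+D$. So $x+z'$ is an approximant of $x+y$, and $\rho(x+z')=\rho(z')$ by \eqref{stable}. The three groups of approximants contribute $\gamma(x)$, $[\rho(x),\lambda(y)]$ and $\gamma(y)$, in that order. This proves (1).

We turn to (2). The relation defined by $\lambda$ is handled by Lemma \ref{ratio} and \eqref{close}, with $\F=\R$, as before. Consider the relation defined by $\rho$. For $a\in\A\setminus\A_0$ we have $t(a(v_M))\to\infty$, by the choice of $O$. Since $D>|\A|$, we may fix, along a subsequence, a residue $r$ such that no $t(a(v_M))$ with $a\in\A\setminus\A_0$ is congruent to $r+1$ modulo $D$. Then $s=s_r(a(v_M))$ is at most $t(a(v_M))-2$. Because $N_{s+1}=(s+1)!\,N_s$, it follows that
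\begin{equation}\label{order}
m\psi_r(a(v_M))\neq0\quad\text{for each fixed $m\in\N$ and all large $M$.}
\end{equation}

Split $\A\setminus\A_0$ into classes according to the value of $s_r(a(v_M))$, listed in decreasing order of that value. We may suppose that the classes and their order do not depend on $M$. For a class with common value $s_M$, define a homomorphism from the forms with integer coefficients to $\R/\Z$ by
\[
\eta_M(a)=N_{s_M}\,a(v_M)\bmod1.
\]
It agrees with $\psi_r(a(v_M))$ on the class. It vanishes on $\A_0$, and also on the later classes, whose letters have $t(a(v_M))\le s_M$. Pass to a subsequence on which, for every class, $\eta_M$ converges pointwise to a homomorphism $\eta$. Call a letter \emph{torsion} if its image under the $\eta$ of its own class has finite order. Let $m$ be a common multiple of all these orders.

We now make a list of maps for each class. The first is $\eta$ followed by the quotient map to the rational vector space $\R/\Q$, extended linearly to all forms. To obtain the others, let $\B_0$ be the union of $\A_0$ and the later classes. Let $\B$ consist of $\B_0$ and the torsion letters of the present class. On the lattice generated by $\B$ we have $m\eta_M\to0$. Lift $m\eta_M$ to $(-\frac12,\frac12]$ on a fixed basis of this lattice, and extend linearly to a real-valued map $\xi_M$. For large $M$ and every $a\in\B$, the number $\xi_M(a)$ is the representative of $m\eta_M(a)$ in $(-\frac12,\frac12]$. By \eqref{order}, it is zero exactly when $a\in\B_0$. Append the list given by Lemma \ref{ratio} with $\F=\R$.

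Concatenate the lists for the classes in order, regarding all the maps as taking values in $(\R/\Q)\oplus\R$. They all vanish on $\A_0$, and each letter is annihilated by the lists for the classes before its own. A letter $a$ that is not torsion has leading value $\lim\psi_r(a(v_M))$ modulo $\Q$. A torsion letter has leading value $\theta(\kappa(a))$, where $\kappa(a)$ is the limit of $\chi$ at the representative of $m\psi_r(a(v_M))$.

By (i), two equivalent letters have the same limit $\lim\psi_r(a(v_M))$. In particular, both or neither are torsion. If both are, they have the same $\kappa$, by (ii) and \eqref{close}. In either case they have the same leading value, as required.
\end{proof}

\section{Proof of Lemma \ref{ramsey}}\label{sec:ramsey}

We recall what we need about ultrafilters; proofs can be found in \cite{HS}. For a discrete commutative semigroup $G$, the compact space $\beta G$ of ultrafilters on $G$ is a semigroup, with $C\in p+q$ if and only if $\{x:-x+C\in q\}\in p$. The map $p\mapsto p+q$ is continuous for every $q$, and $q\mapsto x+q$ is continuous for $x\in G$. The sets $\overline C=\{p:C\in p\}$ are open and closed. A homomorphism $a$ of discrete semigroups extends to a continuous homomorphism of their compactifications, which we also denote by $a$. Throughout this section $\Q$ is discrete, and for $c\in\Q$ we write $cp$ for the image of $p\in\beta\Q$ under multiplication by $c$.

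Every non-empty closed subsemigroup $S$ of $\beta G$ has a smallest ideal $K(S)$. This is the union of the minimal right ideals, and also of the minimal left ideals. Each right ideal contains a minimal right ideal, and likewise on the left. A minimal right ideal $R$ and a minimal left ideal $L$ meet in a group. Every idempotent of $R$ is a left identity for $R$, and every idempotent of $L$ is a right identity for $L$.

Fix an idempotent $p\in K(\beta\N)$. Its members are central sets, so each of them contains a solution of every finite system with the columns property \cite[Theorem 15.16(b)]{HS}.

\begin{lemma}\label{block}
Let $f$ be an ordered basis of a subspace $U$ of $\Q^d$. There is $q_f\in\beta U$ such that $a(q_f)=f(a)p$ for every form $a$.
\end{lemma}

\begin{proof}
Let $a_1,\ldots,a_n$ be forms that do not vanish on $U$, and let $C\in p$. The subspace
\[
\big\{\big(a_i(v)/f(a_i)\big)_{i=1}^n:v\in U\big\}
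\]
of $\Q^n$ is the solution space of a finite system with the columns property. To see this, classify $i$ by the first $l$ with $a_i(f_l)\ne0$. Then $v=f_l$ gives a solution equal to $1$ on the $l$th class and $0$ on the later ones. Hence some $v\in U$ has $a_i(v)/f(a_i)\in C$ for every $i$.

So the sets $\{v\in U:a(v)/f(a)\in C\}$, for $f(a)\neq0$ and $C\in p$, have the finite intersection property. Any ultrafilter containing them all will do.
\end{proof}

Let $T=\bigcap_{n\in\N}\overline{n\Z}$, a closed subsemigroup of $\beta\Z\subseteq\beta\Q$. We have $p\in T$ and $p\in K(\beta\Z)$, by \cite[Lemma 6.6 and Exercise 4.3.8]{HS}. It follows that $p\in K(T)$ \cite[Theorem 1.65]{HS}. Multiplication by a non-zero rational $c$ is an automorphism of $T$, so $cp\in K(T)$ as well. Thus, for non-zero rationals $s$ and $t$,
\[
R_s=sp+T\qquad\text{and}\qquad L_t=T+tp
\]
are a minimal right ideal and a minimal left ideal of $T$. Let $e(s,t)$ be the identity of the group $R_s\cap L_t$. Then
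\begin{equation}\label{moves}
e(s,t)+e(s,t')=e(s,t')\qquad\text{and}\qquad e(s,t)+e(s',t)=e(s,t).
\end{equation}
These two identities correspond to the two kinds of move in Definition \ref{tscp}. Consequently $e(s_1,t_1)+\cdots+e(s_j,t_j)$ depends only on the reduction of the sequence $(s_1,t_1,\ldots,s_j,t_j)$.

\begin{lemma}\label{idempotent}
Let $(f,g)$ be a double flag with subspace $U$. There is an idempotent $P\in\beta U$ such that $a(P)=e(f(a),g(a))$ for every form $a$ that does not vanish on $U$.
\end{lemma}

\begin{proof}
The set $S=\{q\in\beta U:a(q)\in T\text{ for every form }a\}$ is a closed subsemigroup of $\beta U$ containing $q_f$ and $q_g$. The right ideal $q_f+S$ and the left ideal $S+q_g$ contain a common idempotent $P$. If $a$ does not vanish on $U$, then $a(P)$ is an idempotent in the group $R_{f(a)}\cap L_{g(a)}$, and so is its identity.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ramsey}]
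Let $(f,g)$ be the double flag and let $\tau=(s_1,t_1,\ldots,s_j,t_j)$. Negating all the vectors of $g$ negates the even-numbered terms of every reduced form, so we may suppose that $t_j>0$. Put
\[
u=e(s_1,t_1)+\cdots+e(s_j,t_j).
\]
Then $u\in T+t_jp$. Since $t_jp$ is a non-principal ultrafilter containing $\N$, we have $\N\in u$. So some colour class $C$ belongs to $u$. Take $P$ from Lemma \ref{idempotent}. The coordinate forms send $P$ into $T$, so $U\cap\Z^d\in P$.

Let $\mathcal R$ be the set of sequences $r=(r_1,r_2,\ldots)$ in $\A\cup\{0\}$, with finitely many non-zero terms, such that
\[
r_1(P)+r_2(P)+\cdots=u.
\]
Each $a(P)$ is idempotent, and $a(P)=0$ if $a$ vanishes on $U$. So by \eqref{moves}, every row of every word over $\A$ with reduced form $\tau$ belongs to $\mathcal R$. It is therefore enough to find $\langle v_n\rangle$ with $\sum_nr_n(v_n)\in C$ for all $r\in\mathcal R$.

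Write $y_n(r)=r_{n+1}(P)+r_{n+2}(P)+\cdots$. We claim that, for each $n$, the set $\{y_n(r):r\in\mathcal R\}$ is finite. There are finitely many possibilities for $r_1,\ldots,r_n$, so fix these and put $z=r_1(P)+\cdots+r_n(P)\in T$. Then $y=y_n(r)$ satisfies $z+y=u$. Either $y=0$, or $y\in R_s$ for one of the finitely many non-zero values $s$ of $f$ on $\A$.

Fix such an $s$. The element $sp+z$ lies in a group contained in $R_s$. Let $z'$ be its inverse in that group. Then $z'+sp+z$ is an idempotent of $R_s$, so if $y\in R_s$ then
\[
y=z'+sp+z+y=z'+sp+u.
\]
Thus $y$ is determined by $z$ and $s$, which proves the claim.

We now choose $v_1,v_2,\ldots\in U\cap\Z^d$ so that, for every $n\geq0$,
\begin{equation}\label{induct}
\sum_{i\leq n}r_i(v_i)+y_n(r)\in\overline C\qquad\text{for all }r\in\mathcal R.
\end{equation}
For $n=0$ this says that $C\in u$. Suppose that it holds for $n$, and let $r\in\mathcal R$. The map
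\[
q\longmapsto\sum_{i\leq n}r_i(v_i)+r_{n+1}(q)+y_{n+1}(r)
\]
from $\beta U$ to $\beta\Q$ is continuous and sends $P$ into $\overline C$. So the set of $v\in U$ that it sends into $\overline C$ is a member of $P$. By the claim, only finitely many different maps arise as $r$ varies. Choose $v_{n+1}\in U\cap\Z^d$ in the intersection of the corresponding members of $P$. This gives \eqref{induct} for $n+1$.

Finally, for each $r\in\mathcal R$ we have $y_n(r)=0$ when $n$ is large. Then \eqref{induct} says that $\sum_ir_i(v_i)\in C$.
\end{proof}

\end{document}
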